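\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\bt}{{\boldsymbol\tau}}
\newcommand{\bi}{\mathbf i}
\newcommand{\tv}[1]{|#1|_{TV}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\argmin}{arg\,min}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp bounds and divergence for hierarchical solutions]{Sharp bounds and divergence\\ for hierarchical solutions in critical spaces}
\author{Claude}
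\date{Autonomous unpublished manuscript}
\subjclass[2020]{35C10, 35F05, 46A30, 49M27, 49Q20}
\keywords{Hierarchical solutions, closed range, divergence, curl, total variation, optimal constants.}

\begin{abstract}
Tadmor's hierarchical construction solves a linear equation $\T U=f$ by a series $U=\sum u_j$ of successive minimizers, assuming a duality estimate with some constant $\beta$. We prove that $\sum\|u_j\|\le\beta\|f\|$. The constant is optimal, and the bound holds for data in any Banach space and for any scales tending to infinity.

We then determine whether the duality estimate can be replaced by solvability of the equation, for bounded solutions of $\dv U=f$ on $\TT^d$ with residuals measured in $L^p$, $1<p<\infty$. For every $p$ the construction converges if $f\in L^{d,\infty}$, with the best bound that depends only on the distribution of $f$, and it converges whenever a continuous solution exists. A bounded solution is not enough. If $p<d$, then for generic solvable data the partial sums tend to infinity, for all scales and all choices of minimizers. If $p\ge d$, no prescribed sequence of scales makes the hierarchical solution comparable to the smallest solution. The last statement also holds for $\curl U=\mathbf f\in L^3(\TT^3)$.
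\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction and statement of the main results}

The model problem of this paper is
\begin{equation}\label{eq:div}
\dv U=f,\qquad U\in L^\infty(\TT^d,\RR^d),\qquad \TT^d=\RR^d/\mathbb Z^d,\quad d\ge2 .
\end{equation}
The datum must have zero mean, which we indicate by a subscript $\#$. Bourgain and Brezis \cite{BB03} showed that \eqref{eq:div} is solvable for every $f\in L^d_\#$, although no bounded linear operator produces the solutions. Tadmor \cite{Ta16} found a nonlinear procedure that does, modelled on the image decompositions of \cite{TNV04}.

The procedure applies to a general equation $\T U=f$. Here $\T$ is a closed linear operator from a subspace $D(\T)$ of a real Banach space $\B$ into a real Banach space $Y$. Given an exponent $p$ and scales $\lam_j>0$, one sets $r_0=f$ and
\begin{equation}\label{eq:it}
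u_j\in\argmin_{u\in D(\T)}\big\{\|u\|_\B+\lam_j\|r_{j-1}-\T u\|_Y^p\big\},\qquad r_j=r_{j-1}-\T u_j,\qquad j\ge1 .
\end{equation}
We write $U_k=u_1+\dots+u_k$ and call $U=\lim U_k$ a \emph{hierarchical solution}. The hypothesis is the duality estimate
\begin{equation}\label{eq:dual}
\|g\|_{Y^*}\le\beta\|\T^*g\|_{\B^*}\quad\text{for all }g\in Y^*,\qquad
\|\T^*g\|_{\B^*}:=\sup_{u\in D(\T),\ \|u\|_\B\le1}\langle g,\T u\rangle .
\end{equation}
In \cite[Theorem 1.1]{Ta16}, $Y$ is a subspace of $L^p$, $1<p<\infty$, and the scales are dyadic. With $\lam_1=\frac{2\beta}{p}\|f\|_Y^{1-p}$, the proof there gives
\[
\|U\|_\B\le\gamma\|f\|_Y,\qquad \gamma=\frac{2\beta}{p\,(1-2^{-1/(p-1)})},
\]
so that $\gamma=2\beta$ for $p=2$. Tadmor notes that faster growing scales reduce $\gamma$, and that the Hahn--Banach theorem yields some solution with any $\gamma>\beta$. For \eqref{eq:div}, Cohen, DeVore and Tadmor \cite[\S4]{CDT24} extended the construction to Fr\'echet differentiable norms, and also, with $p=1$ and a fixed scale, to dual spaces $Y$ on which bounded solvability is known in advance.

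Our first result removes the loss in the constant and the restrictions on $Y$ and on the scales. Minimizers need not exist in this generality. We therefore call $u_j$ an \emph{$\eps_j$-minimizer} if its value in \eqref{eq:it} is within $\eps_j$ of the infimum and is not larger than the value at $u=0$.

\begin{thm}[The optimal bound]\label{thm:A}
Assume \eqref{eq:dual}. Let $1\le p<\infty$, $\lam_j\to\infty$ and $f\in Y$, and let $u_j$ be $\eps_j$-minimizers with $\eps_j\ge0$ and $\sum\eps_j<\infty$. Then $U=\sum u_j$ converges absolutely, $\T U=f$, and
\begin{equation}\label{eq:sharp}
\sum_{j>k}\|u_j\|_\B\le\beta\|r_k\|_Y+\sum_{j>k}\eps_j,\qquad k\ge0 .
\end{equation}
In particular, exact minimizers give $\|U\|_\B\le\beta\|f\|_Y$. If $\beta$ is the least constant in \eqref{eq:dual}, no method of solution achieves a smaller constant for all $f$.
\end{thm}

The proof is short. The bound is a discrete Banach space counterpart of the extinction time estimates for gradient flows of one-homogeneous functionals \cite{ACDM02,BBCN21}.

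Theorem \ref{thm:A} is optimal in the worst case over $f$. One would like the construction to be optimal for each $f$, with no hypothesis other than solvability. This raises two questions.
\begin{itemize}
\item[(Q1)] Does the series converge whenever the equation has a solution?
\item[(Q2)] Is the norm of its sum at most a constant times the least norm of a solution?
\end{itemize}
Convergence of the residuals without \eqref{eq:dual} is studied in \cite{MNR19,KRW23}, and \cite{MNR19} obtains subsequential convergence of $U_k$ for a modified iteration. For \eqref{eq:it} itself, Rebegoldi and Rondi \cite{RR25a,RR25b} prove positive results for Hilbert norms under a compactness assumption, and they design special operators for which (Q1) fails. Most of this paper is devoted to answering both questions for \eqref{eq:div}.

For this equation we take $\B=L^\infty(\TT^d,\RR^d)$, with the Euclidean norm on $\RR^d$, and $Y=L^p_\#$ with $1<p<\infty$. We use exact minimizers, which exist by weak-$*$ compactness, and scales
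\begin{equation}\label{eq:scales}
0<\lam_1<\lam_2<\cdots,\qquad \lam_j\to\infty .
\end{equation}
Now \eqref{eq:dual} is the Sobolev--Poincar\'e inequality for $BV$, and it holds exactly when $p\ge d$. The least norm of a solution is Meyer's norm \cite{Me01},
\[
\|f\|_G:=\min\{\|w\|_\infty:\ \dv w=f\}.
\]
Let $P(E)$ denote the perimeter of $E\subset\TT^d$, and set
\[
N(f):=\sup\Big\{\frac1{P(E)}\int_Af\ :\ 0<|A|=|E|<1\Big\}.
\]
The isoperimetric inequality gives $N(f)\le C_d\|f\|_{L^{d,\infty}}$ for $f$ of zero mean.

\begin{thm}[Convergence without the duality estimate]\label{thm:B}
Let $1<p<\infty$ and $f\in L^p_\#(\TT^d)$. For all scales \eqref{eq:scales} and all choices of minimizers the following hold.

{\rm(i)} If $f\in L^{d,\infty}$, then $\sum u_j$ converges absolutely to a solution of \eqref{eq:div}, and
\begin{equation}\label{eq:N}
\sum_j\|u_j\|_\infty\le N(f)=\sup\{\|\tilde f\|_G:\ \tilde f\text{ has the same distribution as }f\}.
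\end{equation}

{\rm(ii)} Absolute convergence to a solution also holds if $f$ is a $\|\cdot\|_G$-limit of functions in $L^{d,\infty}_\#$. In particular, it holds whenever \eqref{eq:div} has a continuous solution.
\end{thm}

Thus one iteration attains the optimal constant for every rearrangement invariant norm at once. For example, the quadratic iteration solves \eqref{eq:div} for all $f\in L^{d,\infty}_\#$ when $d\ge3$. If ``continuous'' is replaced by ``bounded'' in (ii), the conclusion fails.

\begin{thm}[Generic divergence]\label{thm:C}
Let $1<p<d$, and give $K:=\{f\in L^p_\#(\TT^d):\|f\|_G\le1\}$ the complete metric of $L^p$. There is a dense $G_\delta$ subset of $K$ such that for every $f$ in it, for all scales \eqref{eq:scales} and all choices of minimizers,
\[
\|r_k\|_G-1=\|U_k\|_\infty=\sum_{j\le k}\|u_j\|_\infty\longrightarrow\infty .
\]
\end{thm}

Since $\|r_k\|_G$ is the distance from $U_k$ to the set of bounded solutions, each step moves away from that set by its full length. The scales may depend on $f$ here.

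For $p\ge d$ the series always converges, but (Q2) has a negative answer.

\begin{thm}[No comparison with the smallest solution]\label{thm:D}
Let $d\le p<\infty$. For all scales \eqref{eq:scales} and every $M>0$ there is $f\in C^\infty_\#(\TT^d)$ with $\|f\|_p=1$ such that every hierarchical solution satisfies
\[
\|U\|_\infty>M\|f\|_G .
\]
\end{thm}

\begin{rem}[On the choice of scales]
Since $\|f\|_p=1$, Theorem \ref{thm:D} covers all scales of the form $\lam_j=\mu_j\|f\|_p^{1-p}$ with $\mu_j$ prescribed, including those of \cite{Ta16}. On the other hand, remark \ref{rem:add} gives
$\|U\|_\infty\le\|f\|_G+\beta(\beta/p\lam_1)^{1/(p-1)}$.
The additive term is small for large $\lam_1$, but it cannot be replaced by a multiple of $\|f\|_G$. We do not determine the sharp growth of $\|U\|_\infty/\|f\|_G$ in terms of $\|f\|_p/\|f\|_G$.
\end{rem}

Theorem \ref{thm:B} is proved in section \ref{sec:div}, and section \ref{sec:curl} treats the curl. Theorem \ref{thm:A} is proved in section \ref{sec:abs}, and Theorems \ref{thm:C} and \ref{thm:D} in section \ref{sec:neg}. The properties of minimizers that we need are collected in section \ref{sec:app}, which depends only on section \ref{sec:abs} and on the notation introduced next.

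\section{Bounded solutions of $\dv U=f\in L^p_\#(\TT^d)$}\label{sec:div}

Put $\varphi(r)=|r|^{p-2}r$. For $f\in L^p(\TT^d)$ and $\tau\ge0$, let $J_\tau f$ be the element of least $L^p$ norm in the closed convex set $\{r\in L^p:\|f-r\|_G\le\tau\}$. We call $\tau_j:=\|u_j\|_\infty$ the \emph{length} of the $j$-th step. By Lemma \ref{lem:step}, the lengths and residuals do not depend on the choice of minimizers, and
\begin{equation}\label{eq:step}
r_j=J_{\tau_j}r_{j-1},\qquad p\lam_j\tv{\varphi(r_j)}\le1,\quad\text{with equality if }\tau_j>0 .
\end{equation}
In particular,
\begin{equation}\label{eq:short}
\tau_j>0\quad\Longrightarrow\quad r_j\ne0\ \text{ and }\ \tau_j<\|r_{j-1}\|_G .
\end{equation}
We often use the following inequalities, obtained by mollifying $\chi_E$ and $\psi$:
\begin{equation}\label{eq:pair}
\Big|\int_Eq\Big|\le\|q\|_GP(E)\quad(q\in L^1),\qquad
\Big|\int\psi q\Big|\le\|q\|_G\tv\psi\quad(q\in L^p,\ \psi\in L^{p'}).
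\end{equation}

The residuals always tend to zero in $L^1$. Indeed, $\|r_j\|_p\le\|f\|_p$ and $\tv{\varphi(r_j)}\to0$. Hence every subsequence has a further subsequence along which $\varphi(r_j)$, and so $r_j$, converges almost everywhere to a constant. The convergence of $r_j$ holds in $L^1$ by uniform integrability, and the constant is zero because $r_j$ has zero mean. Consequently,
\begin{equation}\label{eq:tail}
\sum_j\tau_j<\infty\quad\Longrightarrow\quad \dv U=f\ \text{ and }\ \|r_k\|_G\le\sum_{j>k}\tau_j .
\end{equation}

The next lemma rests on the known fact that total variation minimizers minimize all convex integrals simultaneously; see \cite{KS19} and the references there.

\begin{lem}\label{lem:N}
Let $f\in L^p_\#$, $\tau>0$ and $r=J_\tau f\neq0$.

{\rm(a)} $N(r)\le N(f)-\tau$.

{\rm(b)} If $b\in L^1_\#$ and $\|f-b\|_G\le\tau$, then $N(r)\le N(b)$.
\end{lem}

\begin{proof}
Suppose that a function $b\in L^1_\#$ satisfies $\int_Er\le\int_Eb$ for every superlevel set $E=\{r>t\}$. Then $\int(r-t)_+\le\int(b-t)_+$ for all $t\in\RR$. Since
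\[
\sup_{|A|=m}\int_Ar=\inf_{t\in\RR}\Big\{tm+\int(r-t)_+\Big\},\qquad 0<m<1,
\]
and likewise for $b$, it follows that $N(r)\le N(b)$.

By Lemma \ref{lem:level}, $\int_Er=\int_Ef-\tau P(E)$ for these sets. Together with \eqref{eq:pair} this proves (b). For (a), assume that $N:=N(f)<\infty$, so that $\int_Ef\le NP(E)$. The choice $t=0$ gives $0<(N-\tau)P(E)$, so $\tau<N$. For every $t$ we then have $\int_Er\le(1-\tau/N)\int_Ef$, and we take $b=(1-\tau/N)f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) By \eqref{eq:short} and Lemma \ref{lem:N}(a), $\tau_j\le N(r_{j-1})-N(r_j)$. Summing and using \eqref{eq:tail} gives a solution with $\sum\tau_j\le N(f)$. Applied to a rearrangement $\tilde f$, this gives $\|\tilde f\|_G\le N(\tilde f)=N(f)$. Conversely, if $|A|=|E|$, rearrange $f|_A$ onto $E$ and $f|_{A^c}$ onto $E^c$. The resulting $\tilde f$ satisfies $\int_Af=\int_E\tilde f\le\|\tilde f\|_GP(E)$. This proves \eqref{eq:N}.

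(ii) If all lengths vanish, \eqref{eq:tail} applies. Otherwise let $j$ be the first index with $\tau_j>0$, and choose $b\in L^{d,\infty}_\#$ with $\|f-b\|_G\le\tau_j$. Lemma \ref{lem:N}(b) gives $N(r_j)<\infty$, so the remaining lengths are summable as in (i). Finally, if $f=\dv W$ with $W$ continuous, the mollifications of $f$ converge to $f$ in $\|\cdot\|_G$.
\end{proof}

\section{Bounded solutions of $\curl U=\mathbf f\in L^3_\#(\TT^3,\RR^3)$}\label{sec:curl}

Let $Y$ consist of the divergence-free fields in $L^3(\TT^3,\RR^3)$ with zero mean, and let $p=3$. By \cite[Corollary 8$'$]{BB07}, the curl satisfies \eqref{eq:dual} with $\B=L^\infty\cap\dot W^{1,3}$, and hence with $\B=L^\infty$. In both cases Theorem \ref{thm:A} gives hierarchical solutions with the optimal constant. In the second case (Q2) again has a negative answer.

\begin{cor}
Let $\B=L^\infty(\TT^3,\RR^3)$. For all scales \eqref{eq:scales} and every $M>0$ there is a smooth $\mathbf f\in Y$ with $\|\mathbf f\|_3=1$ such that every hierarchical solution of $\curl U=\mathbf f$ satisfies
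\[
\|U\|_\infty>M\min\{\|w\|_\infty:\curl w=\mathbf f\}.
\]
\end{cor}

\begin{proof}
Take $f(x_1,x_2)$ from Theorem \ref{thm:D} with $d=2$ and $p=3$, and put $\mathbf f=(0,0,f)$. For a field $u$ on $\TT^3$, let $\Pi u$ be the average of $(u^2,-u^1)$ in $x_3$. For any $r\in L^3_\#(\TT^2)$,
\[
\|\Pi u\|_\infty\le\|u\|_\infty,\qquad \|r-\dv\Pi u\|_3\le\|(0,0,r)-\curl u\|_3 .
\]
Conversely, a planar field $v$ lifts to $(-v^2,v^1,0)$, which has the same norm and has curl $(0,0,\dv v)$. So the minimization problems for $r$ and $(0,0,r)$ have the same value, and $\Pi$ maps minimizers to minimizers. By strict convexity of $L^3$, the new residual is $(0,0,r')$, where $r'$ is the planar residual. By induction, $\Pi U$ is a hierarchical solution for $f$. Thus $\|U\|_\infty>M\|f\|_G$, and the lift gives a solution of norm $\|f\|_G$.
\end{proof}

\section{Construction of hierarchical solutions for $\T U=f\in Y$}\label{sec:abs}

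\begin{lem}\label{lem:sep}
Assume \eqref{eq:dual}. For $r\in Y$ and $t\ge0$,
\[
\inf\{\|r-\T v\|_Y:\ v\in D(\T),\ \|v\|_\B\le t\}\le(\|r\|_Y-t/\beta)_+ .
\]
\end{lem}

\begin{proof}
Let $\delta$ be the infimum. We may assume $\delta,t>0$. By separation of convex sets, there is $g\in Y^*$ of norm one with $\langle g,r-\T v\rangle\ge\delta$ for all these $v$. Hence $\delta\le\langle g,r\rangle-t\|\T^*g\|_{\B^*}\le\|r\|_Y-t/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Comparison with $u=0$ gives $\|r_j\|_Y\le\|r_{j-1}\|_Y$. Apply Lemma \ref{lem:sep} to $r_{j-1}$ with $t=\beta(\|r_{j-1}\|_Y-\|r_j\|_Y)$. It shows that the infimum in \eqref{eq:it} is at most $t+\lam_j\|r_j\|_Y^p$. Therefore
\[
\|u_j\|_\B\le\beta\big(\|r_{j-1}\|_Y-\|r_j\|_Y\big)+\eps_j ,
\]
and \eqref{eq:sharp} follows by summation.

Next apply the lemma to $r_j$ and compare $u_j$ with $u_j+v$. This gives
\begin{equation}\label{eq:res}
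\lam_j\|r_j\|_Y^p\le t+\lam_j(\|r_j\|_Y-t/\beta)_+^p+\eps_j,\qquad t\ge0 .
\end{equation}
With $t=\beta\|r_j\|_Y$ we get $\lam_j\|r_j\|_Y^p\le\beta\|f\|_Y+\eps_j$, so $r_j\to0$. Since $\T$ is closed, $\T U=f$.

Finally, suppose that every $f$ has a solution with $\|U\|_\B\le\gamma\|f\|_Y$. Then $\langle g,f\rangle\le\gamma\|f\|_Y\|\T^*g\|_{\B^*}$ for all $f$ and $g$, which is \eqref{eq:dual} with constant $\gamma$.
\end{proof}

\begin{rem}[Uniform tails]\label{rem:add}
For exact minimizers and $p>1$, letting $t\downarrow0$ in \eqref{eq:res} gives $p\lam_j\|r_j\|_Y^{p-1}\le\beta$. Hence, independently of $f$,
\begin{equation}\label{eq:unif}
\sum_{j>k}\|u_j\|_\B\le\beta\Big(\frac\beta{p\lam_k}\Big)^{1/(p-1)},\qquad k\ge1 .
\end{equation}
Also $\|u_1\|_\B\le\|w\|_\B$ for every solution $w$, by comparison in the first step.
\end{rem}

\section{Construction of data with large hierarchical sums}\label{sec:neg}

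We shall build data out of many small positive and negative spikes. Characteristic functions of well separated balls evolve independently under the total variation flow \cite{BCN02}, each losing mass at a rate equal to its perimeter. Our observation is that slightly unequal radii force a prescribed transport of mass on large scales, even one that increases $\|\cdot\|_G$.

Throughout this section $C$ denotes constants that depend only on $d$, and $\bi=(1,0,\dots,0)$. Let $Q=(0,1)^d$, and let $\X$ be the space of bounded functions on $\RR^d$ that vanish off $Q$ and have zero integral. For $g\in\X$ put
\[
\|g\|_0:=\inf\{\|w\|_\infty:\ w=0\text{ off }Q,\ \dv w=g\text{ in }\RR^d\}.
\]
For $0<s\le\frac12$ we regard $g^s(x):=s^{-1}g(x/s)$ as a function on $\TT^d$. Then
\begin{equation}\label{eq:scal}
\|g^s\|_G\le\|g\|_0,\qquad \|g^s\|_q=s^{d/q-1}\|g\|_q,\qquad \tv{g^s}=s^{d-2}\tv g .
\end{equation}
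On bounded functions $J_\tau$ does not depend on $p$, and it is nonexpansive in every $L^q$ (Lemma \ref{lem:contr}). For $\bt=(\tau_1,\dots,\tau_k)$ we write $J_\bt=J_{\tau_k}\circ\dots\circ J_{\tau_1}$ and $|\bt|=\sum|\tau_j|$.

\subsection{Prescribing one step}

\begin{lem}\label{lem:tools}
{\rm(a)} Let $q$ be bounded, be supported in a union of non-overlapping coordinate cubes of side $h$, and have zero integral on each. Then $q=\dv w$, where $w$ is supported in these cubes and $\|w\|_\infty\le Ch\|q\|_\infty$.

{\rm(b)} Let $w$ be a bounded field that is divergence-free in a ball $D=B(x_0,R)$, and let $0<\sigma<1$. One can change $w$ in $D$, without changing $\dv w$, so that it vanishes in $B(x_0,\sigma R)$ and its $L^\infty(D)$ norm grows at most by the factor $(1-\sigma)^{-1}$.
\end{lem}

\begin{proof}
(a) In each cube let $q_i$ be the average of $q$ in the first $i$ variables, so $q_0=q$ and $q_d=0$. Let the $i$-th component of $w$ be the primitive of $q_{i-1}-q_i$ in $x_i$ that vanishes on the two faces normal to that direction.

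(b) Take $D=B(0,1)$. The map $\Psi(y)=(\sigma+(1-\sigma)|y|)\,y/|y|$ sends $D\setminus\{0\}$ onto the annulus $\sigma<|x|<1$. Define $\tilde w\circ\Psi=(D\Psi)w/\det D\Psi$, and $\tilde w=0$ in $B(0,\sigma)$. The singular values of $D\Psi$ are $1-\sigma$, once, and $|\Psi(y)|/|y|\ge1$, with multiplicity $d-1$. This gives the bound. For smooth $\phi$,
\[
\int_D(\tilde w-w)\cdot\nabla\phi=\int_Dw\cdot\nabla(\phi\circ\Psi-\phi)=0 .
\]
Indeed, $\phi\circ\Psi-\phi$ is bounded, vanishes on $\partial D$ and has gradient $O(1/|y|)$, so it belongs to $W^{1,1}_0(D)$ for $d\ge2$.
\end{proof}

\begin{lem}\label{lem:pump}
Let $g,b\in\X$, and let $w$ be a field vanishing off $Q$ with $\dv w\in\X$. Assume that $\|w\|_\infty<\tau<a$ and $\|b\|_0<a$, and let $\eps>0$. For all large $n$ there are $g_n,e_n\in\X\cap BV$ with the following properties.

{\rm(a)} $\|e_n\|_0\le1$, and $\int_Be_n=P(B)$ for some ball $B\subset Q$. Moreover,
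\[
J_t(g_n+t'e_n)^s=(g_n+(t'-t)e_n)^s,\qquad 0\le t\le t',\quad 0<s\le\tfrac12 .
\]

{\rm(b)} $\sup_n\|g_n\|_\infty<\infty$ and $\|g_n-g\|_0\to0$. If $g=0$, then $g_n=0$.

{\rm(c)} The function $m:=g_n+\tau e_n-g-\dv w$ satisfies
\[
\|m+b\|_0<a,\qquad \Big|\int m\psi\Big|\le\eps\|\nabla\psi\|_\infty\quad\text{for all }\psi\in C_c^\infty(Q).
\]
\end{lem}

\begin{proof}
The parameters $0<\sigma<1$ and $0<\rho<\sigma/16$ will be fixed below, independently of $n$. Divide $Q$ into cubes $Q_i$ of side $h=1/n$ with centers $x_i$, and put $x_i^\pm=x_i\pm\frac h4\bi$. Define balls $B_i^\pm=B(x_i^\pm,\rho_i^\pm h)$ by
\[
P(B_i^\pm)=P(B(0,\rho h))\pm\frac1{2\tau}\int_{Q_i}\dv w .
\]
The last term is $O(h^d)$, so $\rho/2\le\rho_i^\pm\le2\rho$ for large $n$. With $g_\pm=\max(\pm g,0)$, set
\[
e_n=\sum_{i,\pm}\pm\frac{P(B_i^\pm)}{|B_i^\pm|}\chi_{B_i^\pm},\qquad
g_n=\sum_{i,\pm}\pm\frac{\int_{Q_i}g_\pm}{|B_i^\pm|}\chi_{B_i^\pm}.
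\]
Both $g_n-g$ and $\tau e_n-\dv w$ have zero integral on every $Q_i$. Also $\|g_n\|_\infty\le C\rho^{-d}\|g\|_\infty$, so (b) follows from Lemma \ref{lem:tools}(a).

Fix a smooth $\eta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac18]$ and $0$ on $[\frac14,\infty)$. For $0<\varrho<\frac18$ define
\[
Z_\varrho(y)=\begin{cases}y/\varrho,&|y|\le\varrho,\\ \eta(|y|)\varrho^{d-1}y/|y|^d,&|y|>\varrho,\end{cases}
\qquad\quad z_n(x)=\sum_{i,\pm}\pm Z_{\rho_i^\pm}\Big(\frac{x-x_i^\pm}h\Big).
\]
The summands have non-overlapping supports, each contained in its cube. Thus $|z_n|\le1$ and $\|z_n\|_1\le C\rho^{d-1}$. Outside the balls $B(x_i^\pm,\sigma h/8)$ we have $|z_n|\le(16\rho/\sigma)^{d-1}$. The function $q_n:=e_n-\dv z_n$ vanishes on $D_n:=\bigcup B(x_i^\pm,h/8)$, satisfies $|q_n|\le C\rho^{d-1}/h$, and has the same integral as $e_n$ on each cube. Lemma \ref{lem:tools}(a) gives
\begin{equation}\label{eq:qn}
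\|\tau q_n-\dv w\|_0\le C\tau\rho^{d-1}+O(h).
\end{equation}

For fixed $c\in\X$, let $c_n\in\X$ vanish on $D_n$, be constant on each $Q_i\setminus D_n$, and have the same integral as $c$ on each cube. Then $\|c_n-c\|_0=O(h)$. A field with divergence $c_n+\tau q_n$ is divergence-free in $D_n$. By Lemma \ref{lem:tools}(b) we can make it vanish in all the balls $B(x_i^\pm,\sigma h/8)$. Adding $\tau z_n$ and using \eqref{eq:qn}, we obtain
\begin{equation}\label{eq:max}
\|c_n+\tau e_n\|_0\le\max\Big\{\tau,\ \frac{\|c+\dv w\|_0+C\tau\rho^{d-1}+O(h)}{1-\sigma}+\tau\Big(\frac{16\rho}\sigma\Big)^{d-1}\Big\}.
\end{equation}
Choose first $\sigma$ and then $\rho$ small. For $c=0$ we have $c_n=0$ and $\|\dv w\|_0<\tau$, so \eqref{eq:max} gives $\|e_n\|_0\le1$ for large $n$. For $c=b-\dv w$, the right side of \eqref{eq:max} is at most a fixed number less than $a$ for large $n$. Since
\[
m+b=(c_n+\tau e_n)+(c-c_n)+(g_n-g),
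\]
the first bound in (c) follows. The second follows, for small $\rho$ and large $n$, from \eqref{eq:qn} and
\[
m=(g_n-g)+(\tau q_n-\dv w)+\tau\dv z_n .
\]

Finally, each superlevel set $E$ of $(g_n+(t'-t)e_n)^s$ is a union of balls $sB_i^+$ or the complement of a union of balls $sB_i^-$. In either case $\int_Ee_n^s=P(E)$. Since $\|e_n^s\|_G\le1$, Lemma \ref{lem:level} proves (a).
\end{proof}

Applying the lemma with $g=b=0$ and $w=0$, we fix once and for all a function $e\in\X\cap BV$ and a ball $B_0\subset Q$ such that
\[
\|e\|_0\le1,\qquad\int_{B_0}e=P(B_0),\qquad J_t(t'e^s)=(t'-t)e^s\quad(0\le t\le t').
\]

\subsection{Prescribing finitely many steps}

Fix $\bt\in(0,\infty)^k$ and $t,\eps>0$. A \emph{chain ending at $te$} is constructed backward from $f_k=te$ as follows. Given $f_j$, apply Lemma \ref{lem:pump} with $g=f_j$, $\tau=\tau_j$, this $\eps$, and some admissible $w,b,a$. Put
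\[
f_j'=g_n,\qquad f_{j-1}=g_n+\tau_je_n .
\]
For $j=k$ we also allow the choice $f_k'=te$, $f_{k-1}=(t+\tau_k)e$. In all cases $J_{\tau_j}f_{j-1}^s=(f_j')^s$. At each stage we take $n$ so large that $\|f_j'-f_j\|_0\le\eps$ and, if $j<k$,
\[
\|J_{\tau_{j+1}}(f_j')^s-J_{\tau_{j+1}}f_j^s\|_d\le\eps/k\qquad\text{for all }s .
\]
This is possible by Lemma \ref{lem:pump}(b). Indeed, by Lemma \ref{lem:contr}(a),(c), the inequality $\|\cdot\|_d^d\le\|\cdot\|_2^2\|\cdot\|_\infty^{d-2}$ and \eqref{eq:scal}, the $d$-th power of the left side is at most
\[
\tau_{j+1}^{-1}\|f_j'-f_j\|_0\big(\|f_j'\|_2^2+\|f_j\|_2^2\big)\|f_j'-f_j\|_\infty^{d-2};
\]
the powers of $s$ cancel. Put $f_0'=f_0$. Nonexpansiveness in $L^d$ gives
\begin{equation}\label{eq:chain}
\|J_{\tau_j}\cdots J_{\tau_1}f_0^s-(f_j')^s\|_d\le\eps,\qquad 0\le j\le k,\quad 0<s\le\tfrac12 .
\end{equation}

The next two lemmas insert a small copy of a chain into an arbitrary bounded datum.

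\begin{lem}\label{lem:insert}
For each chain there is $0<\delta\le\eps$ with the following property. Let $F\in L^\infty_\#(\TT^d)$ with $s\|F\|_\infty\le\delta$, and let $\bt'\in[0,\infty)^k$ with $|\bt'-\bt|\le\delta$. Then
\[
r_j:=J_{\tau_j'}\cdots J_{\tau_1'}(F+f_0^s),\qquad \tilde r_j:=J_{\tau_j'}\cdots J_{\tau_1'}F
\]
satisfy
\begin{equation}\label{eq:insert}
\|r_j-\tilde r_j-(f_j')^s\|_d\le2\eps\quad(0\le j\le k),\qquad \|r_k\|_G\ge t-C_0\eps,
\end{equation}
where $C_0=1+3/P(B_0)$.
\end{lem}

\begin{proof}
Write $J'=J_{\tau'_j}\cdots J_{\tau_1'}$ and $J=J_{\tau_j}\cdots J_{\tau_1}$. By nonexpansiveness, $y=J'(F+f_0^s)-J'F-J'f_0^s$ satisfies $\|y\|_\infty\le2\|F\|_\infty$ and $\|y\|_1\le2s^{d-1}\|f_0\|_1$. Hence
\[
\|y\|_d^d\le2^d(s\|F\|_\infty)^{d-1}\|f_0\|_1 .
\]
Changing the lengths one at a time and using Lemma \ref{lem:contr}(a),(b), we get
\[
\|J'f_0^s-Jf_0^s\|_2^2\le k|\bt'-\bt|s^{d-2}\tv{f_0},\qquad \|J'f_0^s-Jf_0^s\|_\infty\le2s^{-1}\|f_0\|_\infty .
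\]
So $\|J'f_0^s-Jf_0^s\|_d^d$ is at most $|\bt'-\bt|$ times a constant independent of $s$. With \eqref{eq:chain}, this proves the first bound for small $\delta$. H\"older's inequality now gives
\[
s^{1-d}\int_{sB_0}r_k\ge\int_{B_0}f_k'-2\eps-s\|F\|_\infty\ge(t-\eps)P(B_0)-3\eps,
\]
and the second bound follows from \eqref{eq:pair}.
\end{proof}

\begin{lem}\label{lem:glue}
Let $f\in\X$ with $\|f\|_0<1$, and let $F\in L^\infty_\#(\TT^d)$ with $\|F\|_G\le a<1$. Then $\|F+f^s\|_G<1$ whenever $s$ and $s\|F\|_\infty$ are small enough in terms of $a$ and $f$.
\end{lem}

\begin{proof}
Fix $0<\sigma<1-a$, and let $Q'$ be the cube centered at $0$ with side $h=4\sqrt d\,s/\sigma$. Let $\tilde F$ equal $F$ off $Q'$, vanish in $B(0,h/4)$, and be constant on the rest of $Q'$, with $\int\tilde F=0$. By Lemma \ref{lem:tools}(a), $\|F-\tilde F\|_G\le Ch\|F\|_\infty$. By Lemma \ref{lem:tools}(b), $\tilde F$ is the divergence of a field that vanishes in $B(0,\sigma h/4)\supset sQ$ and has norm at most $\|\tilde F\|_G/(1-\sigma)$. Therefore
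\[
\|F+f^s\|_G\le\max\Big\{\|f\|_0,\ \frac{a+Ch\|F\|_\infty}{1-\sigma}\Big\}+Ch\|F\|_\infty .\qedhere
\]
\end{proof}

\subsection{The case $p<d$: generic divergence}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $\bt\in(0,\infty)^k$ put $a_j=1+\tau_1+\dots+\tau_j$ and $a_0=1$. Let $\Delta_k$ be the open set of those $\bt$ with $\tau_j<a_{j-1}$ for all $j$. We claim that for each $\bt\in\Delta_k$ and $\eta>0$ there is a compact neighborhood $V\subset\Delta_k$ of $\bt$ such that
\[
O(V,\eta):=\{f\in K:\ \|J_{\bt'}f\|_G>1+|\bt'|-\eta\ \text{ for all }\bt'\in V\}
\]
is open and dense in $K$.

For $\tau>0$ we have $J_\tau f=f-\tau\Pi_K(f/\tau)$, where $\Pi_K$ is the metric projection onto $K$. This projection is continuous because $L^p$ is uniformly convex. The norm $\|\cdot\|_G$ is lower semicontinuous on $L^p$, by weak-$*$ compactness. Hence $(\bt',f)\mapsto\|J_{\bt'}f\|_G$ is lower semicontinuous, and $O(V,\eta)$ is open for compact $V$.

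For density, take $0<\eps<1$ with $(C_0+2)\eps<\eta$. We build a chain ending at $(a_k-\eps)e$ with $\|f_j\|_0<a_j$ for every $j$. This bound holds for $j=k$. Given $f_j$, choose $w$ with
\[
\dv w=-\frac{\tau_j}{a_j}f_j,\quad\|w\|_\infty<\tau_j,\qquad\text{and take}\qquad b=\frac{a_{j-1}}{a_j}f_j,\quad a=a_{j-1}.
\]
These choices are admissible in Lemma \ref{lem:pump}, and $m+b=f_{j-1}$. So $\|f_{j-1}\|_0<a_{j-1}$, and in the end $\|f_0\|_0<1$.

Let $V\subset\Delta_k$ be a compact neighborhood on which $|\bt'-\bt|\le\delta$, with $\delta$ from Lemma \ref{lem:insert}. Bounded functions $F$ with $\|F\|_G<1$ are dense in $K$, by mollification and multiplication by a constant less than one. For such an $F$ and small $s$, Lemmas \ref{lem:insert} and \ref{lem:glue} give $F+f_0^s\in K$ and
\[
\|J_{\bt'}(F+f_0^s)\|_G\ge a_k-(C_0+1)\eps>1+|\bt'|-\eta,\qquad\bt'\in V .
\]
Since $p<d$, we have $\|f_0^s\|_p\to0$ as $s\to0$. This proves the claim.

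For each $k$ and each $\eta=1/l$, $l\in\mathbb N$, cover $\Delta_k$ by countably many such neighborhoods. The intersection of all the resulting sets $O(V,\eta)$ is a dense $G_\delta$ by Baire's theorem. For $f$ in it, the triangle inequality gives $\|f\|_G=1$ and
\[
\|J_\bt f\|_G=1+|\bt|\qquad\text{for all }k\text{ and all }\bt\in\Delta_k .
\]
Now run the iteration with any scales, and omit the steps of length zero. By \eqref{eq:short} and induction, the first $k$ remaining lengths belong to $\Delta_k$. Hence, in the original numbering,
\[
1+\sum_{j\le k}\tau_j=\|r_k\|_G\le1+\|U_k\|_\infty\le1+\sum_{j\le k}\tau_j .
\]
If $\sum\tau_j$ were finite, \eqref{eq:tail} would give $\|r_k\|_G\to0$, which is impossible.
\end{proof}

\subsection{The case $p\ge d$: large hierarchical solutions}

Fix $p\ge d$ and scales \eqref{eq:scales}. Let $\beta_d$ be a constant with $\|g\|_G\le\beta_d\|g\|_d$ on $L^d_\#$. For bounded $g$ of zero mean, $J_\tau g$ may be computed with the exponent $d$. Comparison with a multiple of $g$ then gives
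\begin{equation}\label{eq:kill}
\beta_d\|J_\tau g\|_d\le(\beta_d\|g\|_d-\tau)_+ .
\end{equation}

A large sum of lengths does not imply a large $U$, since the $u_j$ may cancel. The following three fields will be used to force a circulation that does not cancel.

\begin{lem}\label{lem:three}
There are $\xi,w^1,w^2,w^3\in C_c^\infty(Q,\RR^d)$ and $\psi_1,\psi_2,\psi_3\in C_c^\infty(Q)$ such that $\|\xi\|_1=1$, $\|w^i\|_\infty\le1$, $\dv(w^1+w^2+w^3)=0$ and
\[
\kappa:=\sum_{i=1}^3\Big(\int\psi_i\dv w^i-\|\xi+\nabla\psi_i\|_1\Big)>0 .
\]
\end{lem}

\begin{proof}
Write $x=(x_1,x')$. Choose a divergence-free $v\in C_c^\infty(Q,\RR^d)$ with $|v|\le1$ that equals $\gamma\bi$ on an open box $I\times Q'$, where $0<\gamma\le\frac13$. For instance, take $v=(\partial_2\phi,-\partial_1\phi,0,\dots,0)$ with $\phi$ a cut-off of $\gamma x_2$. Fix a probability density $\eta\in C_c^\infty(Q')$. Let $\mu_1,\mu_2,\mu_3$ be smooth probability densities with disjoint compact supports in a subinterval of $I$ of length $\ell$. Put
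\[
\xi=\mu_1(x_1)\eta(x')\bi,\qquad \psi_i=\eta(x')\int_0^{x_1}(\mu_i-\mu_1).
\]
The first component of $\xi+\nabla\psi_i$ is $\mu_i\eta$, and $\|\xi+\nabla\psi_i\|_1\le1+\ell\|\nabla\eta\|_1$.

Choose $\chi_l\in C_c^\infty(I\times Q',[0,1])$, $l=1,2,3$, with disjoint supports and with $\chi_l=1$ on the support of $\mu_l\eta$. Define
\[
w^i=\Big(1-\sum_l\chi_l\Big)v+\sum_lc_{il}\chi_l\bi,\qquad c_{ii}=-1,\quad c_{il}=\frac{1+3\gamma}2\quad(l\ne i).
\]
Then $|w^i|\le1$ and $\sum w^i=3v$. Since $w^i$ is parallel to $\bi$ in the box,
\[
\int\psi_i\dv w^i=\int w^i\cdot\xi-\int w^i\cdot(\xi+\nabla\psi_i)=c_{i1}+1 .
\]
Hence $\kappa\ge3\gamma-3\ell\|\nabla\eta\|_1$, which is positive for small $\ell$.
\end{proof}

Call a pair $(F,\theta)$ a \emph{clock} if $F\in L^\infty_\#$, $\|F\|_G<1$, $\theta>0$, and the iteration with datum $F$ and scales $\theta\lam_j$ has lengths $0<\tau_j<1$ for all $j$. Its \emph{duration} is $T=\sum\tau_j$, which is finite by Theorem \ref{thm:A}. By \eqref{eq:step} and the strict increase of the scales, all lengths are positive as soon as $\tau_1>0$. Clocks exist: take a bounded $F\ne0$ with $\beta_d\|F\|_d<1$ and $\theta$ large, and use \eqref{eq:short} and \eqref{eq:kill}.

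Fix $0<t<\frac14$ such that $\beta_dt\|e\|_d\le\frac14$.

\begin{prop}\label{prop:clock}
For every clock of duration $T$ there is a clock $(F',\theta')$ of duration at least $T+t/2$ with $\theta'\|F'\|_p^{p-1}<1$. Moreover, there is a field $\xi'$ with $\|\xi'\|_1=1$ such that every hierarchical solution of the new clock satisfies
\[
\int U\cdot\xi'\ge\frac\kappa3T-C .
\]
\end{prop}

\begin{proof}
Let $(F,\theta)$ be the given clock, with lengths $\tau_j$. Its residuals tend to zero in $L^p$. So we can fix $k\ge2$ such that, with $\bt=(\tau_1,\dots,\tau_k)$,
\[
\sum_{j\ge k}\tau_j<\frac t8,\qquad \beta_d\|J_\bt F\|_d<\frac1{10}.
\]
Fix $0<\eps\le1/k$ with $C_0\eps\le t/8$ and $2\beta_d\eps\le\frac1{20}$.

\emph{Step 1: the chain.} Divide $\{1,\dots,k-1\}$ into three classes $A_i$ whose sums $T_i=\sum_{j\in A_i}\tau_j$ differ by at most one. To do so, assign each index in turn to a class with the least current sum. The number $S=(\min_iT_i-1)_+$ satisfies $T_i\le S+2$ and $S\ge T/3-2$. For $j\in A_i$ put $w_j=(S/T_i)\tau_jw^i$. Then
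\[
\|w_j\|_\infty<\tau_j,\qquad\sum_{j\in A_i}w_j=Sw^i,\qquad\dv\sum_{j<k}w_j=0 .
\]
Build a chain ending at $te$, starting with $f_k'=te$ and $f_{k-1}=(t+\tau_k)e$. For $j<k$ use Lemma \ref{lem:pump} with
\[
w=w_j,\qquad a=1,\qquad b=b_j:=f_j-\dv\sum_{j<l<k}w_l .
\]
We have $\|b_{k-1}\|_0\le t+\tau_k<1$, and at each stage $b_{j-1}=m+b_j$. So $\|b_j\|_0<1$ throughout, and the choices are admissible. Since $b_0=f_0$, we obtain
\begin{equation}\label{eq:incr}
\|f_0\|_0<1,\qquad\int\psi_i(f_{j-1}-f_j)=\int\psi_i\dv w_j+O(\eps)\quad(1\le j<k).
\end{equation}
Here and below the constants in $O(\eps)$ depend only on $d$.

\emph{Step 2: the new datum.} For a large integer $n$ set
\[
F_n(x)=nF(nx),\qquad s=\frac1{n\log n},\qquad F'=F_n+f_0^s,\qquad\theta'=n^{-p}\theta .
\]
Then $s\|F_n\|_\infty\to0$, $\|F_n\|_G\le\|F\|_G$ and $\|f_0^s\|_p=o(n)$. In particular, $\|F'\|_G<1$ for large $n$ by Lemma \ref{lem:glue}, and $\theta'\|F'\|_p^{p-1}=O(1/n)$.

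By Lemma \ref{lem:level}, the map $g\mapsto ng(n\,\cdot)$ commutes with every $J_\tau$. It multiplies $\tv{\varphi(g)}$ by $n^p$. So, by Lemma \ref{lem:step}, the datum $F_n$ with scales $\theta'\lam_j$ has the same lengths $\tau_j$ as the old clock. Let $r_j$ and $\tau_j'$ be the residuals and lengths for $F'$ with these scales. All residuals for $F_n$ and $F'$ are $O(n)$ in $L^p$. By Lemma \ref{lem:stab}(a) and induction, their $j$-th residuals differ by $o(n)$ in $L^p$ for each fixed $j$. The formula for the length in that lemma then gives
\[
\tau_j'\to\tau_j\qquad(n\to\infty,\ j\le k).
\]
Thus $0<\tau_j'<1$ for $j\le k$, and \eqref{eq:insert} holds with $F_n$ in place of $F$, once $n$ is large.

\emph{Step 3: the remaining steps.} Put $R=\sum_{j>k}\tau_j'$. By \eqref{eq:tail} and \eqref{eq:insert}, $R\ge\|r_k\|_G\ge7t/8$. Hence $\sum_j\tau_j'\ge T+t/2$ for large $n$.

We show that $R<1$, so that $(F',\theta')$ is a clock. For every $j$ put $\bar r_j=J_{\tau_j'}\cdots J_{\tau_1'}F$ and $\tilde r_j=n\bar r_j(n\,\cdot)$. By continuity in the lengths and by \eqref{eq:insert}, for large $n$,
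\[
\|\tilde r_k\|_G\le\beta_d\|\bar r_k\|_d<\tfrac1{10},\qquad \beta_d\|r_k-\tilde r_k\|_d\le\tfrac14+2\beta_d\eps\le\tfrac3{10}.
\]
In particular, $\|r_k\|_G\le\frac4{10}$. We may assume that $R>\frac1{10}$. Let $l$ be the first index with $\sum_{k<j\le l}\tau_j'>\frac1{10}$. By \eqref{eq:kill}, $\bar r_l=0$, so $\tilde r_l=0$. Nonexpansiveness gives $\beta_d\|r_l\|_d\le\frac3{10}$. Now \eqref{eq:short} and \eqref{eq:kill} yield
\[
\sum_{j>l}\tau_j'\le\tfrac3{10},\qquad\tau_l'\le\|r_{l-1}\|_G\le\tfrac4{10}+\tfrac1{10}.
\]
Therefore $R\le\frac9{10}$.

\emph{Step 4: the circulation.} Put $\xi'(x)=s^{-d}\xi(x/s)$ and $\psi_i'(x)=s^{1-d}\psi_i(x/s)$. Then
\[
\|\psi_i'\|_1=s\|\psi_i\|_1,\qquad\|\psi_i'\|_{d'}=\|\psi_i\|_{d'},\qquad\|\xi'+\nabla\psi_i'\|_1=\|\xi+\nabla\psi_i\|_1,
\]
and $\int\psi_i'g^s=\int\psi_ig$ for $g\in\X$. From \eqref{eq:insert} and the bounds $s\|\tilde r_j\|_\infty\le\eps$ and $\|f_j'-f_j\|_0\le\eps$, we obtain
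\[
\int\psi_i'r_j=\int\psi_if_j+O(\eps),\qquad 0\le j\le k .
\]
Let $u_j$ be any minimizers for the new clock. For $j\in A_i$, integration by parts and \eqref{eq:incr} give
\begin{align*}
\int u_j\cdot\xi'&=\int u_j\cdot(\xi'+\nabla\psi_i')+\int\psi_i'(r_{j-1}-r_j)\\
&\ge-\tau_j\|\xi+\nabla\psi_i\|_1+\int\psi_i\dv w_j-C\eps .
\end{align*}
Sum over $j<k$, using $T_i\le S+2$ and $k\eps\le1$. The total is at least $\kappa S-C$. The steps $j\ge k$ contribute at least $-\tau_k'-R\ge-2$. Since $S\ge T/3-2$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Repeated use of Proposition \ref{prop:clock} gives clocks of arbitrarily long duration. One more application gives a clock $(F,\theta)$ with $\theta\|F\|_p^{p-1}<1$, and a field $\xi'$ of $L^1$ norm one, such that $\int U\cdot\xi'\ge M+1$ for all its hierarchical solutions.

Let $F^{(n)}$ be mollifications converging to $F$ in $L^p$, and set
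\[
g_n=F^{(n)}+\alpha_n\sin(2\pi nx_1),
\]
where $\alpha_n>0$ is chosen so that $\theta\|g_n\|_p^{p-1}=1$. The $\alpha_n$ are bounded, so $\|g_n-F\|_G\to0$. For large $n$ we have $\|g_n\|_G<1$. By Lemma \ref{lem:stab}(b), for large $n$ every hierarchical solution for $g_n$ with scales $\theta\lam_j$ also satisfies $\|U\|_\infty\ge\int U\cdot\xi'>M$.

Multiplying the datum by $\alpha>0$ and the scales by $\alpha^{1-p}$ multiplies all minimizers by $\alpha$. So $f=g_n/\|g_n\|_p$, with the scales $\lam_j$, has the required property.
\end{proof}

\section{An appendix on minimizers}\label{sec:app}

For $p=2$, the operator $J_\tau$ is the Rudin--Osher--Fatemi denoising map \cite{ROF92} in the projection form of \cite{Ch04}. The first three lemmas below are essentially known; see \cite{Me01,ACM04} and \cite[\S5]{Ta16}. We prove the versions that we use.

\begin{lem}\label{lem:level}
Let $\tau>0$ and $f,r\in L^p(\TT^d)$ with $\|f-r\|_G\le\tau$. The following are equivalent:

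{\rm(a)} $r=J_\tau f$;

{\rm(b)} $\int\varphi(r)(f-r)=\tau\tv{\varphi(r)}$;

{\rm(c)} $\int_E(f-r)=\tau P(E)$ for every set $E=\{r>t\}$, $t\in\RR$.
\end{lem}

\begin{proof}
By convexity, (a) says that $q=f-r$ maximizes $\int\varphi(r)q$ among all $q\in L^p$ with $\|q\|_G\le\tau$. By \eqref{eq:pair} and the definition of total variation, the supremum is $\tau\tv{\varphi(r)}$. So (a) and (b) are equivalent.

Put $E_t=\{\varphi(r)>t\}$. Since $f-r$ has zero mean, the coarea and layer cake formulas give
\[
\tau\tv{\varphi(r)}-\int\varphi(r)(f-r)=\int_\RR\Big(\tau P(E_t)-\int_{E_t}(f-r)\Big)dt .
\]
The integrand is nonnegative by \eqref{eq:pair}. Thus (c) implies (b), and (b) implies that the integrand vanishes for almost every $t$. It then vanishes for every $t$, because $E_{t'}\uparrow E_t$ as $t'\downarrow t$ and perimeter is lower semicontinuous.
\end{proof}

\begin{lem}\label{lem:step}
Let $f\in L^p_\#$ and $\lam>0$. A field $u$ minimizes $\|u\|_\infty+\lam\|f-\dv u\|_p^p$ if and only if $\tau=\|u\|_\infty$ and $r=f-\dv u$ satisfy $r=J_\tau f$ and $p\lam\tv{\varphi(r)}\le1$, with equality if $\tau>0$. The pair $(r,\tau)$ is the same for all minimizers.
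\end{lem}

\begin{proof}
Comparing a minimizer $u$ with $u+\eps v$, for smooth $v$, and with $(1\pm\eps)u$ gives
\begin{equation}\label{eq:EL}
p\lam\tv{\varphi(r)}\le1,\qquad p\lam\int\varphi(r)(f-r)=\tau .
\end{equation}
Conversely, \eqref{eq:EL}, convexity and \eqref{eq:pair} imply that for every competitor $v$,
\[
\|v\|_\infty+\lam\|f-\dv v\|_p^p\ge\|v\|_\infty+\lam\|r\|_p^p+p\lam\int\varphi(r)(f-r-\dv v)\ge\tau+\lam\|r\|_p^p .
\]
By \eqref{eq:pair} and Lemma \ref{lem:level}, \eqref{eq:EL} is equivalent to the stated conditions. Strict convexity determines $r$, and the minimum value then determines $\tau$.
\end{proof}

\begin{lem}\label{lem:contr}
Let $f,\tilde f\in L^\infty(\TT^d)$ and $\tau,\tilde\tau\ge0$.

{\rm(a)} $J_\tau f$ is bounded and does not depend on $p$. For $1\le q\le\infty$, $\|J_\tau f-J_\tau\tilde f\|_q\le\|f-\tilde f\|_q$.

{\rm(b)} If $f\in BV$, then $\tv{J_\tau f}\le\tv f$ and $\|J_\tau f-J_{\tilde\tau}f\|_2^2\le|\tau-\tilde\tau|\tv f$.

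{\rm(c)} If $\tau>0$, then $\|J_\tau f-J_\tau\tilde f\|_2^2\le\tau^{-1}\|f-\tilde f\|_G(\|f\|_2^2+\|\tilde f\|_2^2)$.
\end{lem}

\begin{proof}
(a) We may assume $\tau>0$. Let $r=J_\tau f$, $\tilde r=J_\tau\tilde f$, $E=\{r>t\}$ and $\tilde E=\{\tilde r>t\}$. Lemma \ref{lem:level}, \eqref{eq:pair} and submodularity of perimeter give
\[
\int_{E\setminus\tilde E}(f-r)\ge\tau\big(P(E)-P(E\cap\tilde E)\big)\ge\tau\big(P(E\cup\tilde E)-P(\tilde E)\big)\ge\int_{E\setminus\tilde E}(\tilde f-\tilde r).
\]
If $f\le\tilde f$, this forces $|E\setminus\tilde E|=0$ for all $t$, so $r\le\tilde r$. Thus $J_\tau$ preserves order. It also preserves integrals and, by Lemma \ref{lem:level}(c), commutes with the addition of constants. Hence $J_\tau f$ is bounded. It is then independent of $p$, since condition (c) of that lemma does not involve $p$.

Following Crandall and Tartar \cite{CT80}, for $c\ge0$ we obtain
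\[
\int(r-\tilde r-c)_+\le\int\big(J_\tau\max(f,\tilde f+c)-J_\tau(\tilde f+c)\big)=\int(f-\tilde f-c)_+ .
\]
The same holds with $f$ and $\tilde f$ exchanged. The choices $c=0$ and $c=\|f-\tilde f\|_\infty$ give the cases $q=1$ and $q=\infty$. Integration against $c^{q-2}dc$ gives the others.

(b), (c) Take $p=2$, $r=J_\tau f$ and $\tilde r=J_{\tilde\tau}\tilde f$. By Lemma \ref{lem:level}(b) and \eqref{eq:pair}, $\int(r-\tilde r)(f-r)\ge\tau(\tv r-\tv{\tilde r})$. Adding the symmetric inequality gives
\[
\|r-\tilde r\|_2^2\le\int(r-\tilde r)(f-\tilde f)+(\tilde\tau-\tau)(\tv r-\tv{\tilde r}).
\]
For (b), take $\tilde f=f$, first with $\tilde\tau=0$ and then in general. For (c), take $\tilde\tau=\tau$ and use \eqref{eq:pair} together with $\tau\tv r=\int r(f-r)\le\|f\|_2^2$ and the same bound for $\tilde r$.
\end{proof}

\begin{lem}\label{lem:stab}
Let $p\ge d$.

{\rm(a)} Let $r,\tilde r$ be the residuals after one step with scale $\lam$ for data $f,\tilde f\in L^p_\#$. The length of the step for $f$ is $p\lam\int\varphi(r)(f-r)$, and for some $c_p>0$,
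\[
c_p\|r-\tilde r\|_p^p\le\min\Big\{\big(\|f\|_p^{p-1}+\|\tilde f\|_p^{p-1}\big)\|f-\tilde f\|_p,\ \frac2{p\lam}\|f-\tilde f\|_G\Big\}.
\]

{\rm(b)} Let $f_n,f\in L^p_\#$ with $\|f_n-f\|_G\to0$, and let $U^n$ be hierarchical solutions for $f_n$, all with the same scales. Then a subsequence of $U^n$ converges weakly-$*$ to a hierarchical solution for $f$.
\end{lem}

\begin{proof}
(a) The formula for the length is in \eqref{eq:EL}. By \eqref{eq:EL} and \eqref{eq:pair}, $\int(\varphi(r)-\varphi(\tilde r))(f-r)\ge0$. Adding the symmetric inequality and using $p\ge2$, we get
\[
c_p\|r-\tilde r\|_p^p\le\int(\varphi(r)-\varphi(\tilde r))(r-\tilde r)\le\int(\varphi(r)-\varphi(\tilde r))(f-\tilde f).
\]
H\"older's inequality gives the first bound, and \eqref{eq:pair} with \eqref{eq:EL} gives the second.

(b) By (a) and induction, the residuals satisfy $r_j^n\to r_j$ in $L^p$ for $j\ge1$, and hence in $\|\cdot\|_G$. The minimum value in one step is $1$-Lipschitz with respect to the $\|\cdot\|_G$ norm of the datum. So the lengths converge as well, $\tau_j^n\to\tau_j$. Along a diagonal subsequence, $u_j^n\to u_j$ weakly-$*$ for each $j$. Then $\dv u_j=r_{j-1}-r_j$ and $\|u_j\|_\infty\le\tau_j$, so $u_j$ is a minimizer. By \eqref{eq:unif} the tails of the series are uniformly small. Hence $U^n\to\sum u_j$ weakly-$*$.
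\end{proof}

\end{document}
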